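\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\equi}{\mathrm{equi}}
\newcommand{\all}{\mathrm{all}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}

\title{A global and uniform moving lemma for algebraic cycles with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

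\begin{document}

\setcounter{tocdepth}{1}
\maketitle

\begin{abstract}
We prove the moving lemma for the Binda--Saito cycle complex, without any sheafification, on quasi-affine schemes with arbitrary modulus and on projective schemes with ample modulus.
In the quasi-affine case, cycles with enough auxiliary coordinates can be put in good position with respect to all subvarieties at once. This gives a strictly functorial model of the motivic complex with modulus.
We also show that the moving lemma fails for some smooth projective pairs, and for the additive higher Chow groups of some smooth quasi-projective varieties.
The main tool is a \emph{multi-valued} parallel translation on quasi-affine varieties.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $(X,D)$ be a \emph{pair}: an equi-dimensional scheme of finite type over a field $k$ with an effective Cartier divisor.
Binda and Saito \cite{BS} attach to it a cycle complex $z^i(X|D,\bullet)$, whose homology groups are the higher Chow groups with modulus.
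For $D=\emptyset$ this is Bloch's complex \cite{Bloch86}. For $(X_0\times\A^1,X_0\times(m+1)\{0\})$ it computes the additive higher Chow groups of $X_0$, which go back to Bloch and Esnault \cite{BE}.

Given a set $w$ of irreducible locally closed subsets of $X\setminus D$, the cycles that meet the members of $w$ properly on every face form a subcomplex $z^i_w(X|D,\bullet)$.
The \emph{moving lemma} asserts that its inclusion is a quasi-isomorphism.
Without modulus it holds for smooth quasi-projective $X$ and finite $w$; see \cite{Bloch86,Bloch94,Levine98}.

\medskip

The most general result with modulus is due to Kai \cite{Kai}: if $X\setminus D$ is smooth and $w$ is finite, the moving lemma holds locally for the Nisnevich topology of $X$.
For the complexes themselves, only special pairs have been treated.
Kai handles divisors in affine space, and the additive complexes of smooth affine varieties.
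Krishna and Park handle the additive complexes of smooth projective varieties \cite{KP12}, and projective pairs with very ample $D$ \cite{KP17}.
They explain in \cite{KP17} why their linear projections are not available in general, and they leave open the cases of arbitrary smooth affine and smooth projective pairs.

We settle both cases. The answer is affirmative for affine pairs, in a form that even allows infinite $w$, and negative for projective pairs.

\subsection*{Moving lemma}

As in \cite{Kai} we allow an auxiliary equi-dimensional scheme $Y$. A member $W$ of $w$ then stands for $W\times Y$.

\begin{Theorem}[{\em see} Theorem \ref{Th:main}]\label{Th:A}
Let $(X,D)$ be a pair over any field, and let $w$ be a set of irreducible locally closed subsets of the smooth locus of $X\setminus D$. The inclusion of complexes of abelian groups
\[
z^i_w(X\times Y|D\times Y,\bullet)\hookrightarrow z^i(X\times Y|D\times Y,\bullet)
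\]
is a quasi-isomorphism in each of the following cases:
\begin{enumerate}
\item[(a)] $\OO_X(-D)$ is ample and $w$ is finite;
\item[(b)] $\OO_X(-D)$ is ample, $Y$ is quasi-affine of dimension $\ge i$, and $w$ is arbitrary;
\item[(c)] $X$ is projective, $\OO_X(D)$ is ample and $w$ is finite.
\end{enumerate}
\end{Theorem}

On a quasi-affine scheme every line bundle is ample, so there (a) and (b) put no condition on $D$.
In particular Kai's theorem holds on every affine open subset, hence in the Zariski topology, and $X\setminus D$ need only be smooth along $w$.
For $Y=\Spec k$, regularity along $w$ suffices in (a) (Corollary \ref{Cor:regular}).
In (b) one may take for $w$ the set of \emph{all} subvarieties of the smooth locus. This is an analogue with modulus of the moving lemma for families of Friedlander and Lawson \cite{FL}.

\subsection*{Counterexamples}

One would like the moving lemma for all smooth quasi-projective pairs. That statement is false.

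\begin{Theorem}[\S\ref{Sec:counter}]\label{Th:B}
The moving lemma fails, even with rational coefficients and with a single member in $w$, for
\begin{enumerate}
\item[(1)] a smooth projective surface with a smooth, big and base point free divisor;
\item[(2)] a smooth quasi-projective surface $X$ with $\OO_X(D)$ very ample and $X\setminus D$ affine;
\item[(3)] the pairs $(X_0\times\A^1,X_0\times(m+1)\{0\})$, $m\ge1$, for a smooth quasi-projective complex threefold $X_0$, with $w$ pulled back from $X_0$.
\end{enumerate}
\end{Theorem}

Thus neither ampleness nor projectivity can be dropped from (c).
By (3), ``ample'' cannot be replaced by ``trivial'' in (a), and the additive moving lemmas of \cite{KP12} and \cite{Kai} do not extend to quasi-projective varieties.
Both conditions on $Y$ in (b) are also needed (Remark \ref{Rem:Y}).
We do not know whether the moving lemma holds when $X$ is projective and $X\setminus D$ is smooth and affine, but $D$ is not ample.

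\subsection*{A strictly functorial motivic complex}

A morphism of pairs $(X',D')\to(X,D)$ is a morphism $g\colon X'\to X$ with $D'\subset g^{-1}(D)$ as schemes.
The pull-backs obtained in \cite{Kai} are morphisms in the Nisnevich derived category.
Uniform moving gives a complex on which every pull-back is defined cycle by cycle.
Let $\mathcal F^i(X|D,\bullet)$ be the complex of codimension $i$ cycles on $(X\setminus D)\times\A^i\times\square^\bullet$ that are quasi-finite over $(X\setminus D)\times\square^\bullet$ and satisfy the modulus condition in $X\times(\PP^1)^{i+\bullet}$, modulo degenerate cycles.

\begin{Theorem}[\S\ref{Sec:equi}]\label{Th:C}
The $\mathcal F^i$ are presheaves of complexes on the category of pairs with $X\setminus D$ smooth, with strictly associative products
\[
\mathcal F^i(X|D,\bullet)\otimes\mathcal F^j(X|D',\bullet)\to\mathcal F^{i+j}(X|D+D',\bullet).
\]
There is a zig-zag between $z^i(X|D,\bullet)$ and $\mathcal F^i(X|D,\bullet)$, natural for flat maps, which consists of quasi-isomorphisms whenever $X$ is quasi-affine.
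In particular the Zariski hypercohomology of the cycle complex is contravariant in such pairs.
\end{Theorem}

For $D=\emptyset$, $\mathcal F^i$ is the cubical form of the complex of Friedlander and Suslin \cite{FS}, and the comparison belongs to the duality theory of \cite{FV}.
The question of an analogue with modulus on affine schemes was raised, in the simplicial setting, in \cite{Kai24}.
The Zariski hypercohomology differs in general from the Nisnevich one (Remark \ref{Rem:ZarNis}).

\subsection*{Multi-valued parallel translation}

On affine space, Kai moves cycles by $x\mapsto x+\tau\pi^s\bv$, where $\pi$ is an equation of $D$ and $s$ is large.
The Nisnevich topology enters when he reduces to this case by a finite projection.
We keep his factor $\pi^s$ and do without the projection.
On $X$ itself we construct effective zero-cycles $\Gamma(x,a)$, for $x\in X$ and $a\in\A^M$, such that
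\[
\Gamma(x,0)=[x]+N[o]
\]
for a prescribed point $o$, and such that all points of $\Gamma(x,a)$ move freely with $a$.
We place $o$ on $D$. A cycle with modulus does not meet $D$, so the extra points contribute nothing at $a=0$.
If $a$ is divisible by $\pi^s$, each point of $\Gamma(x,a)$ is at least as close to $D$ as $x$ is, which is what the modulus condition requires.

Producing correspondences from functions on relative curves is a familiar device; see \cite{Voevodsky} and \cite[\S4]{Kai}.
The induction on the excess is Chow's \cite{Chow}.
The use of general polynomials in auxiliary variables to control all fibers at once is Suslin's \cite{Suslin}.

\subsubsection*{Organization of the paper}

In \S\ref{Sec:prelim} we state the main theorem in full and make some reductions.
The translation is constructed in \S\ref{Sec:translation}.
Cases (a) and (b) are proved in \S\ref{Sec:anti}, and case (c) in \S\ref{Sec:ample}.
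Theorems \ref{Th:C} and \ref{Th:B} are proved in \S\ref{Sec:equi} and \S\ref{Sec:counter}.
The simplicial variant is discussed in \S\ref{Sec:simplicial}.

\section{Preliminaries}\label{Sec:prelim}

Algebraic schemes are separated and of finite type over $k$, and $\dim\emptyset=-\infty$.
Let $g$ be a morphism between schemes that are smooth over a common equi-dimensional base, and let $V$ be a cycle of codimension $i$ on the target.
If $g^{-1}|V|$ has codimension $\ge i$, the refined Gysin map \cite[\S6.6]{Fulton} gives a cycle $g^*V$ supported on $g^{-1}|V|$.
These pull-backs are compatible with composition whenever they are defined.

\subsection{Cycle complex with modulus}

Fix a pair $(X,D)$, an equi-dimensional scheme $Y$ and integers $i,r\ge0$. Put
\[
X^\circ=X\setminus D,\qquad d=\dim X,\qquad T=Y\times\A^r,\qquad e=\dim T .
\]
Let $\square^p=\A^p$. Its faces are defined by setting some of the coordinates $t_j$ equal to $0$ or $1$.
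A point of $X^\circ\times T\times\square^p$ is written $(x,y,t)$, and $y_1,\dots,y_r$ are the coordinates of $\A^r$.

Let $S\subset X^\circ\times T\times\square^p$ be closed, and let $\bar S^N$ be the normalization of its closure in $X\times Y\times(\PP^1)^{r+p}$.
The \emph{modulus condition} asks that, on $\bar S^N$, the pull-back of $D$ be at most that of $\sum_j\{y_j=\infty\}+\sum_j\{t_j=\infty\}$.
It implies that $S$ is closed in $X\times T\times\square^p$.
For a face $F$ put
\[
S_F=S\cap(X\times T\times F),\qquad \delta(F)=e+\dim F-i .
\]

\begin{definition}
We call $S$ \emph{admissible} if it satisfies the modulus condition and $\dim S_F\le d+\delta(F)$ for every face $F$.
For an irreducible locally closed $W\subset X^\circ$ and $q\ge0$, we say that $S$ has \emph{excess $\le q$ along $W$} if
\[
\dim(S_F\times_XW)\le\dim W+\delta(F)+q\quad\text{for every face }F.
\]
\end{definition}

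Let $Z(p)$ be the group of codimension $i$ cycles with admissible support.
These groups form a cubical abelian group, hence a complex $Z$ with differential $\partial V=\sum_j(-1)^j(V|_{t_j=0}-V|_{t_j=1})$.
We write $Z^{(r)}$ when $r$ has to be recorded.
The complex $z^i(X\times Y|D\times Y,\bullet)$ is the quotient of $Z^{(0)}$ by the degenerate cycles.
The non-degenerate complex of a cubical group is a functorial direct summand, so it suffices to prove our quasi-isomorphisms before taking this quotient.

\subsection{Valuative form of the modulus condition}

A \emph{valued field} is an extension $K$ of $k$ with a real valuation $v$ that is trivial on $k$. For $a\in K$ put $\ell(a)=\max\{0,-v(a)\}$.
We call a $K$-point $(x,y,t)$ of $X^\circ\times T\times\square^p$ \emph{bounded} if its image in $X\times Y$ extends to an $\OO_K$-point.
For such a point let $\mu(x)\ge0$ be the valuation of a local equation of $D$ at $x$, and put $\ell(y)=\sum_{j=1}^r\ell(y_j)$ and $\ell(t)=\sum_{j=1}^p\ell(t_j)$.

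\begin{lemma}\label{Lem:val}
A closed set $S$ satisfies the modulus condition if and only if
\begin{equation}\label{Eq:val}
\mu(x)\le\ell(y)+\ell(t)
\end{equation}
for all bounded points of $S$ over all valued fields.
\end{lemma}

\begin{proof}
For the valuations attached to the prime divisors of $\bar S^N$, inequality \eqref{Eq:val} is the modulus condition.
Conversely, a bounded point extends to an $\OO_K$-point of the closure of $S$. After a finite extension of $K$ it lifts to $\bar S^N$. Pulling back the inequality of Cartier divisors gives \eqref{Eq:val}.
\end{proof}

In particular, closed subsets of admissible sets are admissible.

\subsection{The main theorem}\label{Sec:reduction}

Let $U\subset X^\circ$ be a smooth open subscheme, $w$ a set of irreducible locally closed subsets of $U$, and $\epsilon\colon w\to\mathbb Z_{\ge0}$ a function.
Let $Z_{w,\epsilon}\subset Z$ be the cubical subgroup of cycles whose support has excess $\le\epsilon(W)$ along each $W\in w$. We write $Z_w$ for $Z_{w,0}$.
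The subcomplexes attached in \cite{Kai} to a family $\{C_n\}$ of constructible sets are of this form with $w$ finite: cut each $C_n$ into irreducible locally closed pieces $W$, and allow the excess $n-\dim W$.

\begin{theorem}\label{Th:main}
The inclusion $Z_{w,\epsilon}\subset Z$ is a quasi-isomorphism in each of the following cases:
\begin{enumerate}
\item[(a)] $\OO_X(-D)$ is ample and $w$ is finite;
\item[(b)] $\OO_X(-D)$ is ample, $Y$ is quasi-affine and $e\ge i$;
\item[(c)] $X$ is projective, $\OO_X(D)$ is ample and $w$ is finite.
\end{enumerate}
\end{theorem}

We make three reductions.

First, we may assume that $k$ is infinite.
Indeed, let $k$ be finite and $l$ a prime. The theorem over the union of the extensions of $l$-power degree shows that each homology class of $Z/Z_{w,\epsilon}$ dies over one of them. By push-forward it is killed by a power of $l$. Now use two different primes.

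Second, we may assume that $X$ is integral and geometrically irreducible, and that $U\neq\emptyset$.
To see this, let $Z'\subset Z_w$ consist of the cycles supported over $X^\circ\setminus U$.
The quotient $Z/Z'$ consists of the cycles on $U\times T\times\square^\bullet$ with admissible closure.
The normalization of the closure of $U$ is finite over $X$ and isomorphic to it over $U$. So, by Lemma \ref{Lem:val}, replacing $X$ by this normalization changes neither $Z/Z'$ nor $Z_{w,\epsilon}/Z'$. It also preserves the hypotheses.
We can then treat the components separately, and replace $k$ by its algebraic closure in $k(X)$. This is a finite separable extension over which $U$ is still smooth.
The case $d=0$ is trivial, so we assume $d\ge1$.

Third, every admissible set has excess $\le d$ along every $W$.
In case (b) we may therefore enlarge $w$ to the set of all irreducible locally closed subsets of $U$, extending $\epsilon$ by the value $d$.
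As $Z=Z_{w,d}$, it suffices in all cases to show that $Z_w\subset Z_{w,\epsilon}$ is a quasi-isomorphism for every $\epsilon$. Put
\[
Z^{[q]}=Z_{w,\min\{\epsilon,q\}},\qquad\text{so that}\quad Z_w=Z^{[0]}\subset\dots\subset Z^{[d]}=Z_{w,\epsilon}.
\]
We must prove that $Z^{[q]}/Z^{[q-1]}$ is acyclic for $q\ge1$.
Let $V\in Z^{[q]}(p)$ with $\partial V\in Z^{[q-1]}$, and denote by $\tau$ the last coordinate of $\square^{p+1}$.
It suffices to find cycles $H(V)$ and $H(\partial V)$ such that
\begin{enumerate}
\item[(H1)] $H(V)\in Z^{[q]}(p+1)$ and $H(\partial V)\in Z^{[q-1]}(p)$;
\item[(H2)] $H(V)|_{\tau=1}$ and $H(V)|_{\tau=0}-V$ lie in $Z^{[q-1]}(p)$;
\item[(H3)] $\partial H(V)\equiv H(\partial V)+(-1)^{p+1}\bigl(H(V)|_{\tau=0}-H(V)|_{\tau=1}\bigr)$ modulo $Z'$.
\end{enumerate}
Indeed, these give $V\equiv\pm\partial H(V)$ modulo $Z^{[q-1]}$.

\subsection{A dimension count}

Let $\mathcal P$ be an affine space over the infinite field $k$. A property holds for \emph{general} $\bv\in\mathcal P(k)$ if it holds for the rational points of a dense open subset.
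Let $B$ be an algebraic scheme and $\Sigma\subset B\times\mathcal P$ a closed subset. We denote by $\Sigma_b\subset\mathcal P_{\bar k}$ and $\Sigma^{\bv}\subset B$ its fibers over $b\in B(\bar k)$ and $\bv\in\mathcal P(k)$.

\begin{lemma}\label{Lem:count}
Let $c\ge0$ and $\delta$ be integers.
\begin{enumerate}
\item[(1)] If every $\Sigma_b$ has codimension $\ge c$, then $\dim\Sigma^{\bv}\le\dim B-c$ for general $\bv$.
\item[(2)] Let $B\to Q$ be a morphism with fibers of dimension $\le c+\delta$, let $y\colon B\to T$ be a morphism, and let $n>\dim Q$.
Suppose that $\Sigma_{b_1}\cap\dots\cap\Sigma_{b_n}$ has codimension $\ge nc$ whenever $b_1,\dots,b_n$ have the same image in $Q(\bar k)$ and distinct images in $T(\bar k)$.
Then, for general $\bv$, the map $y$ is constant on every irreducible component of dimension $>\delta$ of every $\bar k$-fiber of $\Sigma^{\bv}\to Q$.
\end{enumerate}
\end{lemma}

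\begin{proof}
Part (1) follows from $\dim\Sigma\le\dim B+\dim\mathcal P-c$.
For (2), let $B_n$ be the open subset of the $n$-fold product $B\times_Q\dots\times_QB$ where the images in $T$ are distinct. It has dimension $\le\dim Q+n(c+\delta)$.
By (1), for general $\bv$ the tuples in $B_n$ with all entries in $\Sigma^{\bv}$ form a set of dimension at most $\dim Q+n\delta<n(\delta+1)$.
A fiber component of dimension $\ge\delta+1$ with non-constant $y$ would contribute a subset of dimension $\ge n(\delta+1)$.
\end{proof}

We say that a finite-dimensional subspace $\mathcal L\subset\OO(T)$ is \emph{$n$-interpolating} if the elements of $\mathcal L\otimes\bar k$ take arbitrary values at any $n$ distinct points of $T(\bar k)$.
If $Y$ is quasi-affine, such spaces exist for all $n$: immerse $T$ in an affine space and take the polynomials of degree $<n$.

\section{Multi-valued parallel translation}\label{Sec:translation}

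In this section $X$ is a quasi-projective, integral and geometrically irreducible scheme of dimension $d\ge1$, and $U\subset X$ is a non-empty smooth open subset. We assume:
\begin{enumerate}
\item[$(*)$] every open subset of $U$ is a union of affine open sets of the form $X_g=\{g\ne0\}$ with $g\in\OO(X)$.
\end{enumerate}
In particular $U$ is quasi-affine.
Condition $(*)$ holds if $\OO_X(-D)$ is ample and $U\subset X^\circ$, since one can take for $g$ sections of the ideals $\OO_X(-nD)$, $n\ge1$.

\begin{theorem}\label{Th:translation}
Let $o\in X$ be a closed point.
There exist an affine space $\Lambda$, a function $f$ on $X\times\Lambda$ and an integral closed subscheme
\[
\Gamma\subset X\times A\times X,\qquad A=\Lambda\times\A^1,
\]
with points written $(x,a,x')=(x,\lambda,u,x')$, such that:
\begin{enumerate}
\item[(T1)] $\Gamma$ is finite over $X\times A$;
\item[(T2)] the image of $\{f\ne0\}$ in $X$ is $U\setminus\{o\}$;
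\item[(T3)] as a set, $\Gamma\cap\{uf=0\}$ is contained in $\{x'=x\}\cup\{x'=o\}$;
\item[(T4)] $\Gamma^*=\Gamma\cap\{uf\neq0\}$ is smooth over $X\times X$, of relative dimension $\dim A-d$;
\item[(T5)] $\Gamma$ contains $\{f\ne0,\ u=0,\ x'=x\}$, and $(u,x')\colon\Gamma\to\A^1\times X$ is smooth along this set.
\end{enumerate}
\end{theorem}

We join $x$ to $o$ by a curve, choose a rational function on the curve whose only zeros lie over $x$ and $o$, and take its level sets.

\begin{proof}
Let $\bar X$ be an integral projective closure of $X$. Let $P\to\bar X$ be the blow-up at $o$, with exceptional divisor $E$, and let $P_\infty\subset P$ be the inverse image of $\bar X\setminus X$.
Regard $U_0=U\setminus\{o\}$ as an open subset of $P$.

\emph{Step 1: the curves.}
Let $\mathcal N$ be the square of a very ample line bundle on $P$. Let $\mathcal K$ be the kernel of the surjection $H^0(P,\mathcal N)\otimes\OO_{U_0}\to\mathcal N|_{U_0}$.
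Since $U_0$ is quasi-affine, there is a surjection $\OO_{U_0}^m\to\mathcal K^{\oplus(d-1)}$.
Each point $\omega=(x,\lambda')$ of $U_0\times\A^m$ thus gives $d-1$ sections of $\mathcal N$ that vanish at $x$. Let $C_\omega\subset P$ be their zero scheme.
These are the fibers of a closed subscheme
\[
C\subset U_0\times\A^m\times P,
\]
which contains the section $\Delta=\{x'=x\}$.
For $x'\ne x$, the condition $x'\in C_\omega$ consists of $d-1$ independent linear equations in $\lambda'$.
Hence $C\setminus\Delta$ is a vector bundle of rank $m-d+1$ over the complement of the diagonal in the integral scheme $U_0\times P$.

Let $\Omega\subset U_0\times\A^m$ be the set of $\omega$ such that the $d-1$ sections have independent differentials at $x$, the set $C_\omega\cap E$ is finite, and $\OO_P(E)$ is ample on $C_\omega$.
It is open, and $\OO_P(E)$ is relatively ample on $C_\Omega\to\Omega$ \cite[III$_1$ 4.7.1]{EGA}.

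We claim that $\Omega\to U_0$ is surjective. Its image is open, so it suffices to consider $x\in U_0(\bar k)$.
The sections of $\mathcal N$ vanishing at $x$ generate the cotangent space at $x$, and they define an immersion of $P_{\bar k}\setminus\{x\}$.
By Bertini's theorem \cite[Th.~6.10]{Jouanolou}, $d-1$ general ones have independent differentials at $x$ and cut out an irreducible curve not contained in $E$.
This curve meets $E$, because $E$ is projective of dimension $d-1$ and $\mathcal N$ is ample. So $E$ has positive degree on it, which proves the claim.

The morphism $C_\Omega\to\Omega$ is smooth of relative dimension one along $\Delta$. Thus $\Delta$ is an effective Cartier divisor on $C_\Omega$. Its complement is integral, so $C_\Omega$ is integral.
We keep the names $E$ and $P_\infty$ for their inverse images in $C_\Omega$. The sets $\Delta$, $E$ and $P_\infty$ are pairwise disjoint.

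\emph{Step 2: the function.}
As $\Omega$ is quasi-affine, $\OO(E)$ is ample on $C_\Omega$.
Choose $N\ge1$ such that $I_{P_\infty}\otimes\OO(\Delta+NE)$ is generated by global sections $\sigma_1,\dots,\sigma_n$.
Introduce parameters $\lambda''\in\A^n$ and put $\sigma=\sum_j\lambda''_j\sigma_j$.
Let $\Omega'\subset\Omega\times\A^n$ be the open set over which $\sigma$ has no zero on $\Delta\cup E$.
It surjects onto $\Omega$, because $\Delta\cup E$ is finite over $\Omega$ and misses $P_\infty$.

By $(*)$, $\Omega'$ is the union of the non-vanishing loci of finitely many functions $f_1,\dots,f_l$ on $X\times\A^{m+n}$. Introduce parameters $\lambda'''\in\A^l$ and put
\[
\Lambda=\A^{m+n+l},\qquad f=\sum_j\lambda'''_jf_j,\qquad \Omega''=\{f\ne0\}\subset X\times\Lambda .
\]
The set $\Omega''$ projects onto $\Omega'$, which gives (T2).

Let $C''=C_\Omega\times_\Omega\Omega''$, and let $\mathbf 1$ be the canonical section of $\OO(\Delta+NE)$. Define
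\[
\Gamma_1=\{\mathbf 1=u\sigma\}\subset C''\times\A^1\subset\Omega''\times\A^1\times P .
\]
The sections $\mathbf 1$ and $\sigma$ have no common zero on $C''$. Hence $\Gamma_1\cong C''\setminus\{\sigma=0\}$, so $\Gamma_1$ is integral and misses $P_\infty$. The divisor of $u$ on $\Gamma_1$ is $\Delta+NE$.

The projection $\Gamma_1\to\Omega''\times\A^1$ is proper. Its fibers over $u=0$ are finite by the definition of $\Omega$. The other fibers are finite because they are closed in $C_\omega$ and miss the ample divisor $E$. So the projection is finite.

The part $\{u\ne0\}$ of $\Gamma_1$ is open in $(C\setminus\Delta)\times\A^{n+l}$ and misses $E\cup P_\infty$. It is therefore smooth over $X\times X$, of relative dimension $\dim\Lambda-d+1$.
Near $\Delta$, the scheme $\Gamma_1$ is smooth over $k$ and $u$ is an equation of $\Delta$. As $x'\colon\Delta\to U$ is smooth, the map $(u,x')$ is smooth along $\Delta$.

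\emph{Step 3: extension across $f=0$.}
Let $\Gamma_2\subset X\times A\times\bar X$ be the reduced closure of the image of $\Gamma_1$. Over $\{f\ne0\}$ it is the image of $\Gamma_1$, and is isomorphic to $\Gamma_1$ away from $x'=o$.
Let $I$ be the ideal of $\{x'=x\}\cup\{x'=o\}$ in $X\times\bar X$.
The ideal $fI$ vanishes on $\Gamma_2\cap\{u=0\}$. Hence, for some $\nu\ge1$,
\[
f^\nu I^\nu\OO_{\Gamma_2}\subset u\,\OO_{\Gamma_2}.
\]
Consider the map $\theta(x,\lambda,u,x')=(x,\lambda,f^{\nu+1}u,x')$, which is an automorphism over $\{f\ne0\}$.
Let $\Gamma\subset X\times A\times\bar X$ be the reduced closure of $\theta^{-1}(\Gamma_2)\cap\{f\ne0\}$.
It is integral, and $\theta$ maps it to $\Gamma_2$. So $f^\nu I^\nu\OO_\Gamma\subset f^{\nu+1}u\,\OO_\Gamma$, and cancelling $f^\nu$ gives
\[
I^\nu\OO_\Gamma\subset fu\,\OO_\Gamma .
\]
This proves (T3). By (T3) and Step 2, $\Gamma$ lies in $X\times A\times X$ and is quasi-finite over $X\times A$. It is also proper over $X\times A$, whence (T1).
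Properties (T4) and (T5) concern only the locus $f\ne0$, where they were verified in Step 2.
\end{proof}

\section{Anti-ample case}\label{Sec:anti}

We prove cases (a) and (b) of Theorem \ref{Th:main}, after the reductions of \S\ref{Sec:reduction}.
Let $S\subset X^\circ\times T\times\square^p$ be admissible. All the choices below can be made simultaneously for finitely many such sets.

\paragraph{The homotopy operator}

If $D\ne\emptyset$, let $o$ be any closed point of $D$.
If $D=\emptyset$, let $o$ be a closed point over which each $S_F$ has a fiber of dimension $\le\delta(F)$; this holds on a dense open subset of $X$.
Let $S^o\subset T\times\square^p$ be the image of the fiber of $S$ over $o$. It is empty if $D\neq\emptyset$. In both cases
\begin{equation}\label{Eq:So}
\dim\bigl(S^o\cap(T\times F)\bigr)\le\delta(F).
\end{equation}
Apply Theorem \ref{Th:translation} to $o$. Put $M=\dim A$, and let $h=uf\in\OO(X\times A)$.

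Since $\OO_X(-D)$ is ample, there are functions $\pi_1,\dots,\pi_L$ in the ideal of $D$ without a common zero on $X^\circ$.
In case (a) let $\mathcal L=k\subset\OO(T)$. In case (b) let $\mathcal L$ be $(d+1)$-interpolating.
Let $\mathcal P$ be the space of tuples $\bv=(\bv_1,\dots,\bv_L)$ with $\bv_l\in\mathcal L^M$. For an integer $s\ge0$ put
\[
\alpha(x,y,\tau)=\tau\sum_{l=1}^L\pi_l(x)^s\,\bv_l(y)\ \in A .
\]
Define $\HH(S)\subset X^\circ\times T\times\square^{p+1}$ to be the image of
\begin{equation}\label{Eq:incidence}
\{(x,y,t,\tau,x')\mid (x,\alpha(x,y,\tau),x')\in\Gamma,\ (x',y,t)\in S\}
\end{equation}
under the projection that forgets $x'$. It is closed, by (T1) and because $S$ is closed in $X\times T\times\square^p$. Our homotopies will be supported on it.

\subsection{Verifying the modulus condition}

\begin{proposition}\label{Prop:modulus}
For all sufficiently large $s$, the set $\HH(S)$ satisfies the modulus condition for every $\bv$.
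\end{proposition}

\begin{proof}
We may assume $D\ne\emptyset$, so that $o\in D$.
Let $I_\Delta,I'_D\subset\OO_\Gamma$ be the ideals defining $x'=x$ and $x'\in D$. By (T3) there is $\kappa\ge1$ with
\begin{equation}\label{Eq:kappa}
(I_\Delta I'_D)^\kappa\subset u\,\OO_\Gamma .
\end{equation}
Let $\gamma$ bound the degree in $y_1,\dots,y_r$ of the elements of $\mathcal L\subset\OO(Y)[y_1,\dots,y_r]$. We claim that any $s\ge2\kappa+\gamma+1$ works.

Suppose that a bounded $K$-point $(x,y,t,\tau)$ of $\HH(S)$ violates \eqref{Eq:val}, so that
\[
\mu:=\mu(x)>\ell(y)+\ell(t)+\ell(\tau)\ge0 .
\]
After extending $K$, lift it to a point of \eqref{Eq:incidence}.
We have $v(\tau)\ge-\mu$, $v(y_j)\ge-\mu$ and $v(\pi_l(x))\ge\mu$. Hence every coordinate of $\alpha(x,y,\tau)$ has valuation at least $(s-\gamma-1)\mu\ge2\kappa\mu$.
By (T1), $(x,\alpha,x')$ is then an $\OO_K$-point of $\Gamma$. In particular $(x',y,t)$ is a bounded point of $S$.

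Evaluating \eqref{Eq:kappa} at this $\OO_K$-point gives $v(I_\Delta)+\mu(x')\ge2\mu$.
So either $\mu(x')\ge\mu$, or $v(I_\Delta)\ge\mu$. In the second case $x$ and $x'$ agree modulo the ideal $\{v\ge\mu\}$ of $\OO_K$, and again $\mu(x')\ge\mu$.
Lemma \ref{Lem:val} for $S$ now yields $\mu\le\mu(x')\le\ell(y)+\ell(t)$, a contradiction.
\end{proof}

We fix such an $s$.

\subsection{Verifying proper intersection}

\begin{proposition}\label{Prop:proper}
The following hold for general $\bv$.
\begin{enumerate}
\item[(1)] The set $\HH(S)$ is admissible. If $S$ has excess $\le q$ along some $W\in w$, with $q\ge0$, then so does $\HH(S)$.
\item[(2)] If $S$ has excess $\le q$ along all members of $w$, with $q\ge1$, then $\HH(S)\cap\{\tau=1\}$ has excess $\le q-1$ along all members of $w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ be the image of the part of \eqref{Eq:incidence} where $(x,\alpha,x')\in\Gamma^*$. It lies over $U$ and misses $\tau=0$. By (T3),
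\[
\HH(S)\subset G\ \cup\ N\ \cup\ (X^\circ\times S^o\times\square^1),
\]
where $N=(S\times\square^1)\cap\{x\ne o,\ h(x,\alpha)=0\}$.
By \eqref{Eq:So}, the last of the three sets satisfies all the required dimension bounds with excess $0$.
The set $N$ is contained in $S\times\square^1$.
In view of Proposition \ref{Prop:modulus}, it therefore suffices to prove two estimates for each face $F$ of $\square^p$.
The first is
\begin{equation}\label{Eq:G}
\dim\bigl(G\cap(W\times T\times F\times J)\bigr)\le\dim W+\delta(F)+\dim J
\end{equation}
for $W\in w\cup\{U\}$, where $J$ is $\Gm$ or $\{1\}$. The second, under the hypothesis of (2), is
\begin{equation}\label{Eq:N}
\dim\bigl(N\cap(W\times T\times F\times\{1\})\bigr)\le\dim W+\delta(F)+q-1
\end{equation}
for $W\in w$.

Observe that $\bv\mapsto\alpha(x,y,\tau)$ is a surjective linear map onto $A$ whenever $x\in U$ and $\tau\ne0$.
In case (b), if $y^{(0)},\dots,y^{(d)}\in T(\bar k)$ are distinct and $\tau^{(j)}\ne0$, then even the map
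\begin{equation}\label{Eq:surj}
\bv\mapsto\bigl(\alpha(x,y^{(j)},\tau^{(j)})\bigr)_{0\le j\le d}\in A^{d+1}
\end{equation}
is surjective.

\emph{Proof of \eqref{Eq:G}.} Put
\[
B=\{(x,a,x',y,t,\tau)\mid (x,a,x')\in\Gamma^*,\ (x',y,t)\in S_F,\ \tau\in J\}.
\]
By (T4), the fibers of $x\colon B\to U$ have dimension at most
\[
(M-d)+\dim S_F+\dim J\le M+\delta(F)+\dim J .
\]
Define $\Sigma\subset B\times\mathcal P$ by the equation $a=\alpha(x,y,\tau)$. Each $\Sigma_b$ has codimension $M$, and $\Sigma^{\bv}$ maps onto the part of $G$ over $F\times J$.
In case (a), apply Lemma \ref{Lem:count}(1) to the finitely many schemes $B\times_UW$.

In case (b), apply Lemma \ref{Lem:count}(2) with $Q=U$, $c=M$ and $n=d+1$, using \eqref{Eq:surj}.
It shows that $y$ is constant on any fiber component of $\Sigma^{\bv}\to U$ of dimension $>\delta(F)+\dim J$.
But once $x$ and $y$ are fixed, $\tau$ determines $a$, and then $x'$ has only finitely many values by (T1). Such a component is therefore quasi-finite over $F\times J$. This is impossible, since $e\ge i$ gives $\dim F\le\delta(F)$.
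So all fibers of $\Sigma^{\bv}\to U$ have dimension $\le\delta(F)+\dim J$, and \eqref{Eq:G} holds for every $W$.

\emph{Proof of \eqref{Eq:N}.}
Now put $B=S_F\times_X(U\setminus\{o\})$, and define $\Sigma$ by $h(x,\alpha(x,y,1))=0$.
By (T2), the polynomial $h(x,-)$ is non-zero for each $x\in U\setminus\{o\}$. So each $\Sigma_b$ has codimension $\ge1$, and case (a) follows from Lemma \ref{Lem:count}(1).

In case (b), the fibers of $B\to U$ have dimension $\le\delta(F)+q$, because $w$ contains all closed points. By \eqref{Eq:surj}, Lemma \ref{Lem:count}(2) applies with $c=1$.
A fiber component of $\Sigma^{\bv}\to U$ with constant $y$ has dimension $\le\dim F\le\delta(F)+q-1$. Hence all fibers have dimension $\le\delta(F)+q-1$.
\end{proof}

\subsection{Proof of the anti-ample case}

It remains to attach multiplicities to $\HH(S)$.
Put $\Gamma_U=\Gamma\cap(U\times A\times X)$, which contains $\Gamma^*$.
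Let $V$ be a codimension $i$ cycle supported on $S$.
Pull it back along the smooth map $x'\colon\Gamma^*\to X$, which has relative dimension $M$, and let $\tilde V$ be the closure of the result in $\Gamma_U\times T\times\square^p$.
Let $\Gamma(V)$ be the push-forward of $\tilde V$ along the finite map to $U\times A\times T\times\square^p$.

\begin{lemma}\label{Lem:cycle}
The cycle $\Gamma(V)$ meets the faces properly, and its formation commutes with restriction to faces.
Its restriction to $a=0$ is the sum of $V|_U$ and a cycle supported on $U\times S^o$.
\end{lemma}

\begin{proof}
Over a face $F$, the cycle $\tilde V$ is supported on $\Gamma_U\times_XS_F$, where the product is formed with $x'$.
The part of this set over $\Gamma^*$ has dimension $\le d+\delta(F)+M$, which is the expected dimension.
The remaining part has smaller dimension. Indeed, by (T3) it is covered by two pieces.
The piece where $x'=x\ne o$ and $h(x,a)=0$ has dimension $\le\dim S_F+M-1$, by (T2).
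The piece where $x'=o$ and $h(x,a)=0$ has dimension $\le(d+M-1)+\delta(F)$, by \eqref{Eq:So}.
So $\tilde V$ meets the faces properly, and its restrictions to faces can be computed over $\Gamma^*$. Flat pull-back and proper push-forward commute with these restrictions, which proves the first assertion.

Next consider $\tilde V|_{u=0}$. By (T3), a component not contained in $\{x'=o\}$ lies in the copy of $\Lambda\times|V|$ inside $\{x'=x\}$.
For dimension reasons it equals $\Lambda\times V'$ for a component $V'$ of $V|_U$.
No such $V'$ lies over $o$, by \eqref{Eq:So}. So the generic point of $\Lambda\times V'$ lies in $\{f\ne0\}$, by (T2).
By (T5), $\tilde V$ is near that point the pull-back of $\A^1\times V$ along a smooth map. Hence $\Lambda\times V'$ has the same multiplicity in $\tilde V|_{u=0}$ as $V'$ has in $V$.
It follows that $\Gamma(V)|_{u=0}-\Lambda\times V|_U$ is supported on $\Lambda\times U\times S^o$. Now restrict to $\lambda=0$.
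\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}, cases (a) and (b)]
Let $V\in Z^{[q]}(p)$ with $\partial V\in Z^{[q-1]}$. Choose $o$, $s$ and $\bv$ for both $S=|V|$ and $S=|\partial V|$.
Pull $\Gamma(V)$ back along the morphism of smooth $U\times T$-schemes
\[
U\times T\times\square^{p+1}\to U\times A\times T\times\square^p,\qquad (x,y,t,\tau)\mapsto(x,\alpha(x,y,\tau),y,t).
\]
The inverse image of its support lies in the admissible set $\HH(|V|)$, so the pull-back is defined, also on every face.
Let $H(V)$ be its closure over $X^\circ$, and define $H(\partial V)$ in the same way.

Property (H1) follows from Proposition \ref{Prop:proper}(1).
Property (H3) is an identity over $U$, and follows from the first assertion of Lemma \ref{Lem:cycle}.
The first half of (H2) follows from Proposition \ref{Prop:proper}.
Finally $\alpha(x,y,0)=0$. So, by Lemma \ref{Lem:cycle}, the part of $H(V)|_{\tau=0}-V$ over $U$ is supported on $U\times|V|^o$, and this set has excess $0$ by \eqref{Eq:So}.
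\end{proof}

\begin{corollary}\label{Cor:regular}
If $\OO_X(-D)$ is ample and $w$ is a finite set of irreducible locally closed subsets of the regular locus of $X\setminus D$, then $z^i_w(X|D,\bullet)\subset z^i(X|D,\bullet)$ is a quasi-isomorphism.
\end{corollary}

\begin{proof}
Let $U$ be the regular locus and $\mathbb F\subset k$ the prime field. Let $V\in Z(p)$ with $\partial V\in Z_w$.
The modulus condition for $V$ is expressed by finitely many relations of integral dependence \cite[\S2.1]{Kai}.
These relations, the data $X,D,U,w,V$ and the ampleness of $\OO(-D)$ descend to a finitely generated subfield $k_0\subset k$. They then spread out over a finitely generated $\mathbb F$-algebra $R$ with fraction field $k_0$.

The scheme $U_{k_0}$ is regular by faithful flatness. After inverting an element of $R$, the scheme $U_R$ is regular, hence smooth over $\mathbb F$.
We may also assume that all components of $X_R$, and of the finitely many sets occurring in the dimension conditions, dominate $\Spec R$.
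Then $(X_R,D_R)$ is a pair over $\mathbb F$, and $V_R$ is a cycle of its complex $Z/Z_w$.
It is a boundary there by Theorem \ref{Th:main}(a). Restricting to the generic fiber and extending scalars to $k$ shows that $V$ is a boundary in $Z/Z_w$.
\end{proof}

\section{Ample case}\label{Sec:ample}

Here the classical linear projections suffice. The point is that $D$ need not be the pull-back of a divisor on projective space, as it is in \cite{KP17}. By Lemma \ref{Lem:val}, it is enough that a multiple of $D$ be one.

\begin{proof}[Proof of Theorem \ref{Th:main}, case (c)]
Choose $m\ge1$ and an embedding $X\subset\PP^n$ such that the hyperplane at infinity cuts out $mD$. Then $X^\circ$ is closed in $\A^n$.
Let $\phi\colon\A^n\to\A^d$ be a linear map and $\bv\in k^d$, with $(\phi,\bv)$ general.
The map $\phi$ extends to a finite morphism $X\to\PP^d$ under which the hyperplane at infinity pulls back to $mD$. Hence, for every valued point $x$ of $X^\circ$,
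\begin{equation}\label{Eq:norm}
m\,\mu(x)=\max_j\ell(\phi_j(x)).
\end{equation}
For an admissible $S$, let $\HH(S)\subset X^\circ\times T\times\square^{p+1}$ be the image of
\[
\{(x,y,t,\tau,x')\mid\phi(x')=\phi(x)+\tau\bv,\ (x',y,t)\in S\}.
\]
Since $\phi|_{X^\circ}$ is finite, $\HH(S)$ is closed and satisfies the dimension bound on each face.
As $X$ is proper, $(x',y,t)$ is bounded whenever $(x,y,t,\tau)$ is. By \eqref{Eq:norm} we have $\mu(x)\le\max\{\mu(x'),\ell(\tau)\}$. So $\HH(S)$ is admissible.

Unless $\tau=0$ and $x'=x$, the equation $\phi(x'-x)=\tau\bv$ imposes $d$ independent linear conditions on $(\phi,\bv)$.
For $W\in w$, apply Lemma \ref{Lem:count}(1) to $W\times S_F\times J$ with $J=\Gm$ and $J=\{1\}$, and to the part $x'\ne x$ of $W\times S_F\times\{0\}$.
We find that $\HH(S)$ is the union of $S\times\{0\}$ and a constructible set $G$ that satisfies the bounds for excess $0$ along $w$.

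Now let $V\in Z^{[q]}(p)$ with $\partial V\in Z^{[q-1]}$, and choose $(\phi,\bv)$ general for $|V|$ and $|\partial V|$.
Let $H(V)$ be the closure of the pull-back of $\phi_*V$ along $U\times\square^1\to\A^d$, $(x,\tau)\mapsto\phi(x)+\tau\bv$. Define $H(\partial V)$ likewise.
Then (H3) holds. The previous paragraph gives (H1) and the first half of (H2).

For the second half, note that $\phi|_U$ is flat, being a quasi-finite map between smooth schemes of the same dimension.
So over $U$ we have $H(V)|_{\tau=0}=\phi^*\phi_*V=\mathrm{pr}_{1*}\mathrm{pr}_2^*V$, where $\mathrm{pr}_1$ and $\mathrm{pr}_2$ are the projections of $U\times_{\A^d}X^\circ$.
Let $U'\subset U$ be the \'etale locus of $\phi$. The diagonal of $U'$ is open in this fiber product, and $\mathrm{pr}_2^*V$ equals $V$ on it.
Hence the part of $H(V)|_{\tau=0}-V$ over $U$ is supported on the union of $G\cap\{\tau=0\}$ and $|V|\times_X(U\setminus U')$.
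A general $\phi$ is \'etale at any given point of $U$. By Lemma \ref{Lem:count}(1) with $c=1$, the last set has excess $\le q-1$ along $w$.
\end{proof}

\section{Equi-dimensional cycles}\label{Sec:equi}

In this section $X^\circ$ is smooth and $U=X^\circ$. By the norm argument of \S\ref{Sec:reduction}, we may assume that $k$ is infinite when proving that a map is a quasi-isomorphism.

\subsection{Moving in the direction of the cube}

Suppose $e\ge i$. Let $Z_{\equi}\subset Z$ consist of the cycles whose fibers over $X^\circ\times\square^p$ all have dimension $\le e-i$.

\begin{theorem}\label{Th:equi}
If $\OO_X(-D)$ is ample, $Y$ is quasi-affine and $e\ge i$, then $Z_{\equi}\subset Z$ is a quasi-isomorphism.
\end{theorem}

Theorem \ref{Th:main}(b) controls the fibers over $X^\circ$. To control those over the cube as well, we run Suslin's argument \cite{Suslin} in a family over $X^\circ$.
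Kai and Miyazaki \cite{KM} adapted that argument to cycles with modulus, at the cost of passing to multiples of $D$. We use the factor $\pi^s$ instead.

\begin{proof}
Let $Z_{\all}$ denote $Z_w$ for the set $w$ of all irreducible locally closed subsets of $X^\circ$. A cycle $V\in Z$ lies in $Z_{\all}$ if and only if the fibers of $|V|_F\to X^\circ$ have dimension $\le\delta(F)$ for all $F$.
We have $Z_{\equi}\subset Z_{\all}$. By Theorem \ref{Th:main}(b), it suffices to show that $Z_{\all}/Z_{\equi}$ is acyclic.
Let $V\in Z_{\all}(p)$ with $\partial V\in Z_{\equi}$.

Take $\pi_1,\dots,\pi_L$ as in \S\ref{Sec:anti}. Take a $(d+p+2)$-interpolating space $\mathcal L$, whose elements have degree $\le\gamma$ in $y_1,\dots,y_r$, and put $s=2p+\gamma+1$.
For $1\le m\le p$, choose $\bv_{m,1},\dots,\bv_{m,L}\in\mathcal L^m$ and put $\beta_m(x,y)=\sum_l\pi_l(x)^s\bv_{m,l}(y)\in\A^m$.
For $n\le p$ define $\Phi_n(x,y,t,\tau)=(x,y,t')$, where $t,t'\in\square^n$ and
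\begin{equation}\label{Eq:Phi}
t'=t+\tau\sum_{\emptyset\ne I\subset\{1,\dots,n\}}\Bigl(\prod_{j\in I}t_j(1-t_j)\Bigr)\,\iota_I\bigl(\beta_{|I|}(x,y)\bigr).
\end{equation}
Here $\iota_I\colon\A^{|I|}\to\A^n$ is the order-preserving inclusion of the coordinates in $I$.
On a face $t_j=0$ or $t_j=1$, the terms with $j\in I$ vanish and $\Phi_n$ restricts to $\Phi_{n-1}$.

Let $S$ be $|V|$ or $|\partial V|$. We first check the modulus condition for $\Phi^{-1}(S)$.
If a bounded point had $\mu(x)>\ell(y)+\ell(t)+\ell(\tau)$, then
\[
v(t'_j-t_j)\ge(s-2p-\gamma-1)\mu(x)=0 .
\]
So $\ell(t')=\ell(t)$, contradicting \eqref{Eq:val} for $S$.

Next we claim that, for general $(\bv_{m,l})$, the fibers of $\Phi^{-1}(S)$ over all points $(x,t,\tau)$ with $\tau\ne0$ have dimension $\le e-i$.
Let $F$ be a face of dimension $m$, and let $F^\circ$ be the complement in $F$ of its proper faces. Put
\[
Q=X^\circ\times F^\circ\times\Gm,\qquad B=\{(x,t,\tau,y,t')\mid(x,t,\tau)\in Q,\ (x,y,t')\in S_F\},
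\]
and define $\Sigma$ by \eqref{Eq:Phi}.
The fibers of $B\to Q$ have dimension $\le\delta(F)=m+e-i$.
For $t\in F^\circ$, the right side of \eqref{Eq:Phi} lies in $F$. If $m\geq1$, then $\beta_m$ occurs in exactly one non-zero term, namely the one where $I$ is the set of free coordinates of $F$.
So, by varying the $\bv_{m,l}$, we can give the right side arbitrary values in $F$ at $d+p+2$ distinct points $y$.
Thus Lemma \ref{Lem:count}(2) applies with $c=m$ and $\delta=e-i\ge0$. A fiber component with constant $y$ is a point, which proves the claim.

Over $\tau=0$ the set $\Phi^{-1}(S)$ equals $S$. It follows that $\Phi^*V\in Z_{\all}(p+1)$, and that $\Phi^*\partial V$ and $\Phi^*V|_{\tau=1}$ lie in $Z_{\equi}(p)$. The identity
\[
\partial\Phi^*V=\Phi^*\partial V+(-1)^{p+1}\bigl(V-\Phi^*V|_{\tau=1}\bigr)
\]
finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{Th:C}}

The next lemma is a form of Miyazaki's cube invariance \cite{Miyazaki}. We include the short argument for the case we need.

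\begin{lemma}\label{Lem:cube}
For $r\ge1$, flat pull-back $Z^{(r-1)}\to Z^{(r)}$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The map is injective. Let $V\in Z^{(r)}(p)$ with $\partial V\in Z^{(r-1)}$.
Choose $c\in k$ such that $\{y_r=c\}$ contains no component of any $|V|_F$.
Pull $V$ back along the flat map $\psi(y_r,\tau)=c+\tau(y_r-c)$.
Since $\ell(\psi(y_r,\tau))\le\ell(y_r)+\ell(\tau)$, the cycle $\psi^*V$ satisfies the modulus condition.
It meets the faces properly. It restricts to $V$ at $\tau=1$, and to the pull-back of $V|_{y_r=c}\in Z^{(r-1)}$ at $\tau=0$.
Moreover $\psi^*\partial V=\partial V\times\square^1$ lies in $Z^{(r-1)}$. Hence $V$ is a boundary in $Z^{(r)}/Z^{(r-1)}$.
\end{proof}

Take $Y=\Spec k$ and $r=i$. Then $\mathcal F^i(X|D,\bullet)$ is the non-degenerate complex of $Z^{(i)}_{\equi}$. The required zig-zag is
\begin{equation}\label{Eq:zigzag}
Z^{(0)}\longrightarrow Z^{(i)}\longleftarrow Z^{(i)}_{\equi},
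\end{equation}
by Lemma \ref{Lem:cube} and Theorem \ref{Th:equi}.

Let $g\colon(X',D')\to(X,D)$ be a morphism of pairs with $X'\setminus D'$ and $X\setminus D$ smooth, and let $V\in Z^{(i)}_{\equi}(p)$.
The set $g^{-1}|V|$ is closed in $X'\times\A^i\times\square^p$, lies over $g^{-1}(X^\circ)\subset X'\setminus D'$, and is quasi-finite over $X'\times\square^p$.
So the cycle $g^*V$ is defined. It satisfies the modulus condition by Lemma \ref{Lem:val}, since $\mu(x')\le\mu(g(x'))$.
These pull-backs commute with faces, degeneracies and composition. Hence $\mathcal F^i$ is a presheaf.

By Lemma \ref{Lem:val} again, the external product of cycles with moduli $D$ and $D'$ has modulus $D\times X+X\times D'$.
Pulling it back along the diagonal, which is a morphism of pairs from $(X,D+D')$, gives the product.
Associativity follows from that of the external product and the functoriality just proved. \qed

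\begin{remark}
Given $g$, choose a finite $w$ such that $g^*$ is defined on $Z_w$, as in \cite[\S1.3]{Kai}. Then $g^*$ is defined on all terms of $Z^{(0)}_w\to Z^{(i)}_w\leftarrow Z^{(i)}_{\equi}$ and commutes with the arrows. So the pull-backs obtained through \eqref{Eq:zigzag} induce those of \cite{Kai} in the Nisnevich topology.
\end{remark}

\section{Counterexamples}\label{Sec:counter}

In each part of Theorem \ref{Th:B} we exhibit a class in $H_0(z^i(X|D,\bullet))$, no non-zero multiple of which comes from $z^i_w(X|D,0)$.
We use that $z^i(X|D,\bullet)$ is a subcomplex of Bloch's complex of $X$, so that its $H_0$ maps to $\CH^i(X)$.

\subsection{Surfaces}

Let $k$ be any field. Let $\bar X$ be the blow-up of $\PP^2$ at a rational point, with exceptional curve $E$. Let $L$ be the inverse image of a line that misses the point, and let $L'$ be the strict transform of a line through it.
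The only integral curve on $\bar X$ disjoint from $L$ is $E$. Its class has infinite order in $\CH^1(\bar X)$, because $E^2=-1$.

For (1), take $(X,D)=(\bar X,L)$ and $w=\{E\}$. Then $z^1(X|D,0)=\mathbb Z\cdot E$, whereas $z^1_w(X|D,0)=0$.

For (2), let $X$ be the complement in $\bar X$ of the point $E\cap L'$. Take $D=(L+L')|_X$ and $w=\{E\cap X\}$.
The divisor $L+L'$ is very ample on $\bar X$, and $X\setminus D=\bar X\setminus(L\cup L')$ is affine.
Since $L\subset X$, the only integral curve on $X$ disjoint from $D$ is $E\cap X$. It has infinite order in $\CH^1(X)=\CH^1(\bar X)$, and again $z^1_w(X|D,0)=0$.
Thus removing a single point from a pair covered by \cite{KP17} destroys the moving lemma.

\subsection{Additive higher Chow groups}

Let $k=\mathbb C$. Let $\bar X_0$ be the blow-up of $\PP^3$ at a point, with exceptional divisor $E\cong\PP^2$. Let $L\subset E$ be a line, and put $X_0=\bar X_0\setminus L$.
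Denote by $\pi$ the coordinate of $\A^1$, and take
\[
X=X_0\times\A^1,\quad D=\{\pi^{m+1}=0\},\quad i=2,\quad w=\{(E\setminus L)\times\Gm\}.
\]
Choose a non-constant function $g$ on $E\setminus L\cong\A^2$. It has a pole along $L$. We show that no non-zero multiple of
\[
V_0=\{(x,\pi)\mid x\in E\setminus L,\ \pi g(x)=1\}\in z^2(X|D,0)
\]
is homologous to an element of $z^2_w(X|D,0)$. The invariant we use is a residue, in the spirit of \cite{BE}.

Let $V\in z^2(X|D,0)$ be a prime cycle. Its closure in $X_0\times\PP^1$ misses $\pi=0$, so it is finite over a prime divisor $P$ of $X_0$. Put
\[
\chi(V)=\Tr_{k(V)/k(P)}(\pi^{-1})\in k(P),
\]
and extend this to a homomorphism $\chi\colon z^2(X|D,0)\to\bigoplus_Pk(P)$. Thus $\chi(V_0)=g\in k(E)$.

\begin{lemma}\label{Lem:const}
If $V\in z^2_w(X|D,0)$, then all components of $\chi(V)$ are constants, and the component at $E$ is zero.
\end{lemma}

\begin{proof}
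We may assume that $V$ is prime. It does not lie over $E$. Let $\bar V$ be its closure in $\bar X_0\times\PP^1$, and suppose that $\pi$ is not constant on $V$.
The fiber of $\bar V\to\PP^1$ over $0$ is contained in $L$, so it has degree zero for the hyperplane class of $\PP^3$. By flatness, so do all the fibers.
They are therefore contracted in $\PP^3$, and lie in $E$. This is a contradiction.
\end{proof}

A rational $1$-form is \emph{logarithmic} at a divisorial valuation $v$ if it lies in $\Omega^1_{\OO_v/k}+\OO_v\,d\log z$ for a uniformizer $z$. It then has a residue in $k(v)$.
Let $K'/K$ be a finite extension of function fields, and let $\omega$ be logarithmic at all $v'$ above $v$. Then $\Tr\omega$ is logarithmic at $v$, and
\begin{equation}\label{Eq:trace}
\Res_v\Tr\omega=\sum_{v'|v}\Tr_{k(v')/k(v)}\Res_{v'}\omega .
\end{equation}
Indeed, in characteristic zero a basis $d\log z,dz_2,dz_3,\dots$ of the logarithmic forms at $v$ remains a basis at each $v'$. Moreover $\Res_{v'}d\log z$ is the ramification index $e_{v'}$, and the trace of an integral element $a$ reduces to $\sum_{v'}e_{v'}\Tr_{k(v')/k(v)}\bar a$.

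\begin{lemma}\label{Lem:res}
For $V\in Z(1)$, the element $\chi(\partial V)$ is the family of residues of a rational $1$-form on $X_0$ that is logarithmic along every prime divisor.
\end{lemma}

\begin{proof}
We may assume that $V$ is prime. On $k(V)$ consider the form
\[
\omega=\pi^{-1}\,d\log\frac t{t-1}=\frac{1}{\pi(1-t)}\,d\log t .
\]
Let $v$ be a divisorial valuation of $k(V)$ that has a center on $X_0$.
If $v(\pi)>0$, the modulus condition gives $-v(t)\ge2v(\pi)$. The second expression then shows that $\omega$ is logarithmic with residue zero.
If $v(\pi)<0$, the first expression shows the same.
If $v(\pi)=0$, then $\omega$ is logarithmic with residue $v\bigl(t/(t-1)\bigr)\cdot\pi^{-1}$. This is non-zero only if $v$ is centered on $V\cap\{t=0\}$ or $V\cap\{t=1\}$.
Computing $\partial V$ on the normalization of $V$, we find that the component of $\chi(\partial V)$ at $P$ is
\[
-\sum_v\Tr_{k(v)/k(P)}\Res_v\omega ,
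\]
where $v$ runs through the divisorial valuations of $k(V)$ centered at the generic point of $P$.

If $V$ dominates $X_0$, then $k(V)/k(X_0)$ is finite, and $-\Tr\omega$ is the required form by \eqref{Eq:trace}.
If $V$ dominates a prime divisor $P$, the sum vanishes by the residue theorem for the curve with function field $k(V)$ over $k(P)$.
In all other cases the sum is empty.
\end{proof}

Suppose now that $nV_0$ is homologous to an element of $z^2_w(X|D,0)$, with $n\ne0$.
By Lemmas \ref{Lem:const} and \ref{Lem:res}, there is a rational $1$-form $\eta$ on $\bar X_0$ that is logarithmic along all prime divisors, with residue $ng$ along $E$ and constant residues $c_P$ along the other divisors $P$.

Work over the local ring of $\bar X_0$ at the generic point of $L$, and let $g_P$ be an equation of $P$ there.
The form $\eta-\sum_{P\ne E}c_P\,d\log g_P$ is a section of the locally free sheaf $\Omega^1(\log E)$ outside codimension two, hence everywhere.
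Its residue $ng$ is then regular at the generic point of $L$. This contradiction completes the proof of Theorem \ref{Th:B}. \qed

\subsection{Two further remarks}

\begin{remark}\label{Rem:Y}
Let $X$ be a complex elliptic curve minus the origin, and let $D$ be a point. Take $i=1$, and let $w$ be the set of all closed points of $X\setminus D$.
For $Y=\Spec\mathbb C$ and for $Y=\PP^1$, every prime divisor of $X\times Y$ disjoint from $D\times Y$ has the form $\{x\}\times Y$.
So $z^1_w(X\times Y|D\times Y,0)=0$, although these divisors are non-zero in $\CH^1(X\times Y)$.
Hence neither condition on $Y$ can be dropped from Theorem \ref{Th:A}(b).
\end{remark}

\begin{remark}\label{Rem:ZarNis}
It is asked in \cite{Kai} whether the Zariski and Nisnevich hypercohomology of the cycle complex agree. The classical behaviour of class groups under henselization shows that they need not agree when $D$ is singular.

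For smooth $X$, the complex $z^1(-|D_-,\bullet)$ is locally quasi-isomorphic to $\mathcal G[1]$, where $\mathcal G=\ker(\OO_X^*\to\OO_D^*)$ \cite[\S4]{BS}.
In both topologies $H^n(X,\OO_X^*)=0$ for $n\ge2$, so that $H^3(X,\mathcal G)=H^2(D,\OO_D^*)$.
Take $X=\A^4_{\mathbb C}$ and $D=\{x_1x_2=x_3x_4+x_3^3+x_4^3\}$.
The ring of $D$ is factorial by Nagata's criterion, so $H^2_{\mathrm{Zar}}(D,\OO_D^*)=0$.
The origin is the only singular point of $D$. It is an ordinary double point, and its henselian local ring has non-zero class group $C$.
On $D_{\mathrm{Nis}}$, the sheaf $\OO_D^*$ has an acyclic resolution by the non-zero rational functions, the Weil divisors and the skyscraper sheaf $C$. All global Weil divisors are principal, so $H^2_{\mathrm{Nis}}(D,\OO_D^*)=C\ne0$.
\end{remark}

\section{Remarks on the simplicial version}\label{Sec:simplicial}

The simplicial complex of \cite[\S6]{Kai} is obtained by replacing $\square^p$ by $\Delta^p$ and putting $\ell(t)=\max_j\ell(t_j)$ in \eqref{Eq:val}.
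Theorems \ref{Th:main} and \ref{Th:equi} hold for it as well. The homotopies now live on $\Delta^p\times\A^1$, which is given its standard triangulation, and the proofs change in three places.

First, the modulus estimates used only that $\ell(t)$ and $\ell(\tau)$ are each at most the value of $\ell$ on the enlarged set of coordinates. This remains true.

Second, a face of the triangulation is either $F\times\A^1$ or the graph of an affine function $\tau$ on $F$, for a face $F$ of $\Delta^p$.
Its part $\{\tau=0\}$ is empty or a face of $\Delta^p\times\{0\}$. Its part $\{\tau\ne0\}$ is smooth over $F$, and takes the place of $F\times J$ in the dimension counts.

Third, the sum in \eqref{Eq:Phi} is replaced by $\sum_I\bigl(\prod_{j\in I}t_j\bigr)\iota_I(\beta_{|I|-1})$. Here $I\subset\{0,\dots,n\}$ has at least two elements, and $\beta_m$ takes values in the hyperplane of $\A^{m+1}$ where the coordinates sum to zero.

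The proof of Lemma \ref{Lem:cube} does use the cubical form of the modulus condition. We therefore assert Theorem \ref{Th:C} only for the cubical complex.

\end{document}
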